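\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Type II sums and swaps]{Type II sums and swaps: a short proof of an identity of Conrey and Keating}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Conrey and Keating proved that the expected main terms of their Type II convolutions of shifted divisor sums coincide with the swap terms in the recipe for the moments of the Riemann zeta-function. We show that this identity comes from a single change of variables in the rational directions. The proof matches the two sides term by term, allows arbitrary coefficients, and gives the global identity, its Euler factors and the semi-diagonal cases together.
\end{abstract}

\maketitle

\section{Introduction}

In [CK1]--[CK5] Conrey and Keating derive the conjectured moments of the Riemann zeta-function from correlations of divisor functions. Following Bogomolny and Keating [BK1, BK2], they sort the off-diagonal terms in the mean square of a long Dirichlet polynomial by rational directions. They then insert the main terms predicted by the delta method [DFI]. These steps are heuristic, but they lead to a theorem: the resulting expression equals the corresponding part of the recipe of [CFKRS]. This note gives a short proof of that theorem.

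One swap was treated in [CK1, CK3], two in [CK2, CK4], and any number in [CK5]. In the last paper the main theorem is an identity of Euler factors (Theorem 2 there, extended in Theorem 4), from which a global form is deduced (Theorems 1 and 3). The proof uses telescoping sums to write each local correlation as a combination of three series. It combines these by a convolution lemma, and then expands the recipe side into the same $3^\ell$ signed terms. Baluyot and Conrey [BC] later adapted this calculation to the coefficients of ratios of zeta-functions.

Our proof uses none of these steps. We expand the residues supplied by the delta method as Dirichlet series, so that each direction $M/N$ is accompanied by two integers $m$ and $n$, and we write
$$\frac{nM}{mN}=\frac uv$$
in lowest terms. The Type II sum then becomes, term by term, the diagonal sum of the recipe with $u$ and $v$ coprime. A zeta factor removes the coprimality. All four theorems of [CK5] follow. A reader interested only in the Euler factor identity needs just the notation of Section 2, the proof in Section 6.1 and the translation in Section 7.

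Several ingredients are borrowed. The reductions in Section 4 are those of [CK1, CK4, CK5]. The residues in Section 5 are known in another form from [CG], and we compute them with Hurwitz zeta-functions, as in [I]. Extracting a common factor from a pair of variables is also the last step in the convolution lemma of [CK5]. The power of a greatest common divisor that appears in our proof is familiar from the twisted second moment of $\zeta$ (cf.~[BCH]).

\section{Shifted moments}

For a finite multiset $A$ of complex numbers, define $\tau_A$ by
$$\prod_{\alpha\in A}\zeta(w+\alpha)=\sum_{n=1}^\infty\frac{\tau_A(n)}{n^w},$$
and put $A_s=\{\alpha+s:\alpha\in A\}$ and $A^-=\{-\alpha:\alpha\in A\}$. Unions are taken with multiplicity, so that
\begin{equation}\label{eq:tau}
\tau_{A\cup B}=\tau_A*\tau_B,\qquad \tau_{A_s}(n)=\tau_A(n)n^{-s},\qquad \tau_{\{-\beta\}}(n)=n^\beta .
\end{equation}
For two multisets $C$ and $D$ let
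$$\mathcal B(C,D)=\sum_{n=1}^\infty\frac{\tau_C(n)\tau_D(n)}{n},\qquad
\eta=\eta(C,D)=\min_{\gamma\in C,\ \delta\in D}\Re(\gamma+\delta).$$
When the divisor functions are written as sums over factorizations, the $n$th term splits into $n^{o(1)}$ pieces, each of modulus at most $n^{-1-\eta}$. Hence the fully expanded series converges absolutely for $\eta>0$, and its Euler factor at a prime $p$ does so for $\eta>-1$. After division by $\prod_{\gamma,\delta}\zeta(1+\gamma+\delta)$ the Euler factors are $1+O(p^{-2-2\eta})$. So $\mathcal B$ continues meromorphically to $\eta>-1/2$.

Let $\psi$ be smooth and supported in $[1,2]$, and let $A$ and $B$ be sets of small shifts. The recipe predicts that the main term of
$$\frac1T\int_0^\infty\psi\Big(\frac tT\Big)\prod_{\alpha\in A}\zeta(\tfrac12+it+\alpha)\prod_{\beta\in B}\zeta(\tfrac12-it+\beta)\,dt$$
is the sum, over $U\subset A$ and $V\subset B$ with $|U|=|V|$, of
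$$\mathcal B\big((A\setminus U)\cup V^-,(B\setminus V)\cup U^-\big)\int_0^\infty\psi(t)\Big(\frac{tT}{2\pi}\Big)^{-\sum_{\alpha\in U}\alpha-\sum_{\beta\in V}\beta}dt .$$
A term with $|U|=|V|=r$ is said to have $r$ swaps.

\section{Type II sums}

Let $A$ and $B$ be finite sets, partitioned into non-empty parts $A_1,\dots,A_\ell$ and $B_1,\dots,B_\ell$. A Type II sum counts the solutions of
$$m_jN_j-n_jM_j=h_j\qquad(1\le j\le\ell)$$
with weights $\tau_{A_j}(m_j)\tau_{B_j}(n_j)$. The directions $M_j/N_j$ satisfy
\begin{equation}\label{eq:star}
(M_j,N_j)=1\quad(1\le j\le \ell),\qquad M_1\cdots M_\ell=N_1\cdots N_\ell,
\end{equation}
and $\sum^*$ will denote a sum over all such directions.

Fix $0\le r\le \ell$, and consider the terms with $h_j\neq0$ for $j\le r$ and $h_j=0$ for $j>r$. For polynomials of length $X$, the heuristic of [CK5] gives their contribution as a Perron integral of $\mathcal L_r(s)X^s/s$, where
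\begin{align*}
\mathcal L_r(s)={}&\sideset{}{^*}\sum\ \prod_{j>r}\bigg(\sum_{\kappa=1}^\infty\frac{\tau_{A_j}(\kappa M_j)\tau_{B_j}(\kappa N_j)}{(\kappa M_j)^{1+s}}\bigg)\\
&\times\sum_{\epsilon\in\{\pm1\}^r}\int_{(0,\infty)^r}\hat\psi(\epsilon_1y_1+\dots+\epsilon_ry_r)\prod_{j\le r}K_j(y_j)\frac{dy_j}{y_j}
\end{align*}
and
\begin{align*}
K_j(y)=\frac1{(2\pi i)^2}\oint\!\oint M_j^{-z}N_j^{s+1-w}&\sum_{h,q\ge1}c_q(h)\Big(\frac{Th}{2\pi y}\Big)^{w+z-2-s}\\
&\times D_{A_j}\Big(w,\frac{N_j}q\Big)D_{B_j}\Big(z,\frac{M_j}q\Big)\,dw\,dz .
\end{align*}
Here $e(y)=e^{2\pi iy}$, $\hat\psi(y)=\int\psi(t)e(-ty)\,dt$, $c_q(h)$ is Ramanujan's sum, and $D_A(w,\theta)$ is the continuation of $\sum_n\tau_A(n)e(n\theta)n^{-w}$. The contours surround the points $w=1-\alpha$ for $\alpha\in A_j$ and $z=1-\beta$ for $\beta\in B_j$. When $r=0$ the second line of $\mathcal L_r(s)$ is $\hat\psi(0)$.

The series and integrals in $\mathcal L_r(s)$ need not converge simultaneously, and in [CK5] they are manipulated formally. We perform the same operations, with the following precise meaning.
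\begin{itemize}
\item[(i)] The integrals over $w$ and $z$ are evaluated term by term by residues. This gives one contribution for each choice of $\alpha_j\in A_j$ and $\beta_j\in B_j$, $1\le j\le r$.
\item[(ii)] In each contribution, the sums over $h$ and the integral over the $y_j$ are evaluated where they converge, and are continued analytically in the variables $\lambda_j=s+\alpha_j+\beta_j$.
\item[(iii)] The remaining series is summed where it converges absolutely, and is continued analytically in $s$ and the shifts.
\end{itemize}
In [CK5] the series in (iii) is read one Euler factor at a time. We prove the identity in that sense too, in Section 7.

For a choice in (i), write $U=\{\alpha_1,\dots,\alpha_r\}$, $V=\{\beta_1,\dots,\beta_r\}$ and
$$C=(A\setminus U)_s\cup V^-,\qquad D=(B\setminus V)\cup(U_s)^- .$$

\begin{theorem}
For $0\le r\le\ell$ we have
$$\mathcal L_r(s)=\sum_{U,V}\mathcal B(C,D)\int_0^\infty\psi(t)\Big(\frac{tT}{2\pi}\Big)^{-\lambda_1-\dots-\lambda_r}dt,$$
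the sum being over the choices in {\rm(i)}. More precisely, for each choice the series in {\rm(iii)} converges absolutely when $\eta(C,D)>0$, and there the corresponding terms on the two sides are equal.
\end{theorem}

For every $s$, the condition $\eta(C,D)>0$ defines a non-empty open set of shifts: let the elements of $U_s$ and $V$ have negative real part, and the other elements of $A_s$ and $B$ positive real part. The two terms therefore have the same analytic continuations. By Section 2 they extend meromorphically at least to $\eta(C,D)>-1/2$. This region contains all points with $|\Re s|<1/4$ and shifts of modulus less than $1/8$.

The case $r=\ell$ is the identity of integrands that constitutes Theorem 1 of [CK5]. The case $r=\ell'<\ell$ is Theorem 3 there. (That statement has a second Perron variable $s'$, which is set equal to zero by taking a residue.)

\section{Preliminary reductions}

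We first record the two evaluations needed in (ii). Since $c_q(h)=\sum_{d\mid(q,h)}d\,\mu(q/d)$, we have
\begin{equation}\label{eq:h}
\sum_{h=1}^\infty\frac{c_q(h)}{h^\lambda}=\zeta(\lambda)\sum_{d\mid q}\mu(q/d)\,d^{1-\lambda}\qquad(\Re\lambda>1).
\end{equation}
Put $\chi(1-\lambda)=2(2\pi)^{-\lambda}\Gamma(\lambda)\cos(\pi\lambda/2)$, so that the functional equation reads $\chi(1-\lambda)\zeta(\lambda)=\zeta(1-\lambda)$.

\begin{lemma}
If $0<\Re\lambda_j<1$ for $1\le j\le r$, then
\begin{multline*}
\lim_{Y\to\infty}\sum_{\epsilon\in\{\pm1\}^r}\int_{(0,Y)^r}\hat\psi(\epsilon_1y_1+\dots+\epsilon_ry_r)\prod_{j\le r}y_j^{\lambda_j-1}dy_j\\
=\int_0^\infty\psi(t)\prod_{j\le r}\chi(1-\lambda_j)t^{-\lambda_j}\,dt .
\end{multline*}
\end{lemma}

\begin{proof}
By Fubini's theorem, the expression under the limit is
$$\int_1^2\psi(t)\prod_{j\le r}\bigg(t^{-\lambda_j}\int_0^{tY}2\cos(2\pi y)\,y^{\lambda_j-1}dy\bigg)dt .$$
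By the classical formula for the Mellin transform of the cosine, the inner integral tends to $\chi(1-\lambda_j)$, uniformly for $1\le t\le2$.
\end{proof}

\section{Poles}

\begin{lemma}
Let $A$ be a finite set of distinct shifts, and let $N$ and $q$ be positive integers. Then $D_A(w,N/q)$ is holomorphic apart from at most simple poles at $w=1-\alpha$, $\alpha\in A$. If $\Re(\gamma-\alpha)>0$ for all $\gamma\in A\setminus\{\alpha\}$, then its residue at $1-\alpha$ is
$$\rho_{A,\alpha}\Big(\frac Nq\Big)=\sum_{\substack{m\ge1\\ q\mid mN}}\frac{\tau_{A\setminus\{\alpha\}}(m)}{m^{1-\alpha}} .$$
\end{lemma}

\begin{proof}
Write $n=\prod_{\gamma\in A}n_\gamma$ and sort the $n_\gamma$ into classes modulo $q$. For large $\Re w$ this gives
$$D_A\Big(w,\frac Nq\Big)=\sum_{(b_\gamma)\bmod q}e\Big(\frac Nq\prod_{\gamma\in A}b_\gamma\Big)\prod_{\gamma\in A}\ \sum_{n_\gamma\equiv b_\gamma\ (q)}n_\gamma^{-w-\gamma}.$$
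The innermost sum is $q^{-w-\gamma}$ times a Hurwitz zeta-function. Its only singularity is a simple pole at $w=1-\gamma$, with residue $1/q$. Thus at $w=1-\alpha$ only the factor $\gamma=\alpha$ is singular, and taking the residue averages the exponential over $b_\alpha$. The average is $1$ if $q\mid N\prod_{\gamma\ne\alpha}b_\gamma$, and $0$ otherwise. Under our hypothesis the other series converge absolutely at $w=1-\alpha$. Multiplying them out, with $m=\prod_{\gamma\neq\alpha}n_\gamma$, gives the formula.
\end{proof}

Now take the residue of $K_j$ at $w=1-\alpha_j$, $z=1-\beta_j$, where $w+z-2-s=-\lambda_j$. Apply \eqref{eq:h}, Lemma 1 and the functional equation, and write $qd$ in place of $q$. The contribution of $U,V$ to $\mathcal L_r(s)$ becomes
\begin{equation}\label{eq:reduced}
\int_0^\infty\psi(t)\Big(\frac{tT}{2\pi}\Big)^{-\lambda_1-\dots-\lambda_r}dt\ \prod_{j\le r}\zeta(1-\lambda_j)\ \sideset{}{^*}\sum\ \prod_{j=1}^\ell S_j(M_j,N_j).
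\end{equation}
Here $S_j$ is the sum over $\kappa$ in $\mathcal L_r(s)$ when $j>r$, and for $j\le r$
$$S_j(M,N)=M^{\beta_j-1}N^{\alpha_j+s}\sum_{q,d\ge1}\mu(q)\,d^{1-\lambda_j}\rho_{A_j,\alpha_j}\Big(\frac N{qd}\Big)\rho_{B_j,\beta_j}\Big(\frac M{qd}\Big).$$
It remains to show that the last two factors in \eqref{eq:reduced} have product $\mathcal B(C,D)$.

\section{The arithmetic identity}

Let $\mathcal N$ be either the set of positive integers or the set $\{1,p,p^2,\dots\}$ of powers of one prime. In this section every summation variable runs over $\mathcal N$, and $\zeta_{\mathcal N}(w)=\sum_n n^{-w}$.

Let $a_j,b_j$ ($1\le j\le\ell$) be arbitrary complex functions on $\mathcal N$, and let $\alpha_j,\beta_j$ ($1\le j\le r$) be complex numbers. We generalize the sums $S_j$ by setting
\begin{align*}
S_j(M,N)&=M^{\beta_j-1}N^{\alpha_j}\sum_{m,n}\frac{a_j(m)b_j(n)}{m^{1-\alpha_j}n^{1-\beta_j}}\sum_{qd\mid(mN,nM)}\mu(q)\,d^{1-\alpha_j-\beta_j}&&(j\le r),\\
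S_j(M,N)&=\sum_\kappa\frac{a_j(\kappa M)b_j(\kappa N)}{\kappa M}&&(j>r).
\end{align*}
The two series to be compared are
$$\mathcal S=\sideset{}{^*}\sum\ \prod_{j=1}^\ell S_j(M_j,N_j)$$
and the diagonal sum
$$\mathcal D=\sum_{\substack{m_1u_1\cdots m_\ell u_\ell=n_1v_1\cdots n_\ell v_\ell\\ u_j=v_j=1\ (j>r)}}\ \prod_{j=1}^\ell\frac{a_j(m_j)b_j(n_j)}{m_ju_j}\ \prod_{j\le r}u_j^{\beta_j}v_j^{\alpha_j}.$$

\begin{theorem}
Suppose that $\mathcal D$ and the series $\zeta_{\mathcal N}(1-\alpha_j-\beta_j)$, $j\le r$, converge absolutely. Then $\mathcal S$ converges absolutely as a series in all of its variables, and
$$\mathcal S\ \prod_{j\le r}\zeta_{\mathcal N}(1-\alpha_j-\beta_j)=\mathcal D .$$
\end{theorem}

To deduce Theorem 1, let $\mathcal N$ be the positive integers, take $a_j=\tau_{(A_j\setminus U)_s}$ and $b_j=\tau_{B_j\setminus V}$, and replace $\alpha_j$ by $\alpha_j+s$. By \eqref{eq:tau}, $\mathcal D$ is an expansion of $\mathcal B(C,D)$, so it converges absolutely when $\eta(C,D)>0$. That condition includes the inequalities
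$$\Re\lambda_j<0,\qquad \Re(\gamma-\alpha_j)>0,\qquad \Re(\delta-\beta_j)>0$$
for $j\le r$, $\gamma\in A\setminus U$ and $\delta\in B\setminus V$. The first gives the absolute convergence of $\zeta(1-\lambda_j)$. The other two allow us to apply Lemma 2, which identifies the starred sum in \eqref{eq:reduced} with $\mathcal S$. Theorem 1 follows.

\subsection{Proof of Theorem 2}
\begin{proof}
Fix an index $j$, which we omit from the notation, and fix $m$ and $n$. For coprime $M,N$ put
$$g=(mN,nM),\qquad u=\frac{nM}g,\qquad v=\frac{mN}g .$$
Thus $u/v$ is $(n/m)(M/N)$ in lowest terms. Multiplication by $n/m$ permutes the fractions with numerator and denominator in $\mathcal N$, so $(M,N)\mapsto(u,v)$ permutes the coprime pairs. Since $M/N=mu/(nv)$, making this substitution for every $j$ turns the product condition in \eqref{eq:star} into
\begin{equation}\label{eq:diag}
m_1u_1\cdots m_\ell u_\ell=n_1v_1\cdots n_\ell v_\ell .
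\end{equation}

If $j\le r$, the sum over $q$ and $d$ is
$$\sum_{d\mid g}d^{1-\alpha-\beta}\sum_{q\mid g/d}\mu(q)=g^{1-\alpha-\beta}.$$
The coefficient of $a(m)b(n)$ in $S(M,N)$ is therefore
$$\frac{g}{mnM}\Big(\frac{nM}g\Big)^{\beta}\Big(\frac{mN}g\Big)^{\alpha}=\frac{u^\beta v^\alpha}{mu}.$$
If $j>r$, the coefficient is $1/m$ when $m=\kappa M$ and $n=\kappa N$ for some $\kappa$, that is, when $u=v=1$. Otherwise it is $0$. Hence $\mathcal S$ is exactly the part of $\mathcal D$ in which $(u_j,v_j)=1$ for all $j$.

Every term of $\mathcal D$ arises uniquely from a term of this part by multiplying $u_j$ and $v_j$ by a common factor $k_j$, for each $j\le r$. This preserves \eqref{eq:diag} and multiplies the term by $\prod_{j\le r}k_j^{-(1-\alpha_j-\beta_j)}$. Summing over the $k_j$ gives the identity.

To justify the rearrangements, put $\sigma=1-\Re(\alpha+\beta)$ and write $g=qdf$. Then
$$\sum_{qd\mid g}\big|\mu(q)\,d^{1-\alpha-\beta}\big|\le g^\sigma\sum_{q,f}(qf)^{-\sigma}=\zeta_{\mathcal N}(\sigma)^2\,\big|g^{1-\alpha-\beta}\big| .$$
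So the same substitution bounds the sum of the absolute values of the terms of $\mathcal S$ by a constant times the corresponding sum for $\mathcal D$, which is finite.
\end{proof}

\section{Local considerations}

We now check that the Euler factor identities of [CK5] are the case $\mathcal N=\{1,p,p^2,\dots\}$ of Theorem 2. We use the notation of that paper, except that $1/p$ is called $x$. All summation variables are now exponents, running over the non-negative integers. Write $A(n)=\tau_A(p^n)$, and let
$$\mathcal C(A,B)=\sum_nA(n)B(n)x^n$$
and
\begin{align*}
\Sigma_{A,B,\alpha,\beta}(M,N)=\sum_{\substack{d,i,k\\ q\le1}}&(-1)^qx^{d(\alpha+\beta)}A_{-\alpha}\big(i+q+d-\min(q+d,N)\big)\\
&\times B_{-\beta}\big(k+q+d-\min(q+d,M)\big)\\
&\times x^{2q+d+i+k-\min(q+d,M)-\min(q+d,N)} .
\end{align*}
Given any finite multisets $A_j,B_j$ ($1\le j\le\ell$) and any numbers $\alpha_j,\beta_j$ ($1\le j\le r$), put
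\begin{align*}
\mathcal Q=\sum_{\substack{\min(M_j,N_j)=0\\ \sum M_j=\sum N_j}}\ &\prod_{j\le r}\Sigma_{A_j,B_j,\alpha_j,\beta_j}(M_j,N_j)\,x^{M_j(1-\beta_j)-N_j\alpha_j}\\
\times&\prod_{j>r}\sum_\kappa A_j(M_j+\kappa)B_j(N_j+\kappa)\,x^{M_j+\kappa},
\end{align*}
and let
$$C=A_1\cup\dots\cup A_\ell\cup\{-\beta_1,\dots,-\beta_r\},\qquad D=B_1\cup\dots\cup B_\ell\cup\{-\alpha_1,\dots,-\alpha_r\}.$$

\begin{theorem}
For $0\le r\le \ell$ we have
$$\mathcal Q=\mathcal C(C,D)\prod_{j\le r}\big(1-x^{1-\alpha_j-\beta_j}\big).$$
This is an identity of absolutely convergent series when $\eta(C,D)>-1$. For arbitrary shifts it is an identity of formal power series in $x$, with $x^\gamma$ treated as a coefficient for each shift $\gamma$.
\end{theorem}

The case $r=\ell$ is Theorem 2 of [CK5], and the case $r=\ell'$ is Theorem 4 there.

\begin{proof}
In $\Sigma_{A,B,\alpha,\beta}(M,N)$, call the arguments of $A_{-\alpha}$ and $B_{-\beta}$ respectively $m$ and $n$. As $i$ and $k$ vary, these run over all $m,n\ge0$ with $q+d\le\min(m+N,n+M)$. The last exponent of $x$ is $m+n-d$. By \eqref{eq:tau}, therefore,
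\begin{multline*}
\Sigma_{A,B,\alpha,\beta}(M,N)\\
=\sum_{m,n}A(m)B(n)\,x^{m(1-\alpha)+n(1-\beta)}\sum_{\substack{q\le1\\ q+d\le\min(m+N,\,n+M)}}(-1)^qx^{-d(1-\alpha-\beta)} .
\end{multline*}
Take $\mathcal N=\{1,p,p^2,\dots\}$, $a_j=\tau_{A_j}$ and $b_j=\tau_{B_j}$ in Section 6. Then the $j$th factor in $\mathcal Q$ is $S_j(p^{M_j},p^{N_j})$, and so
$$\mathcal S=\mathcal Q,\qquad \mathcal D=\mathcal C(C,D),\qquad \zeta_{\mathcal N}(w)=(1-x^w)^{-1}.$$
If $\eta(C,D)>-1$, then $\Re(1-\alpha_j-\beta_j)>0$, and $\mathcal D$ converges absolutely by Section 2. Thus Theorem 2 applies.

For the formal statement, recall that convergence was used in Section 6.1 only to rearrange terms. A term of $\mathcal D$ in which both sides of \eqref{eq:diag} equal $p^\nu$ has degree $\nu$ in $x$, and there are finitely many such terms. Each corresponds to at most finitely many terms of $\mathcal S$. These differ from it by the factors $\mu(q_j)(g_j/d_j)^{-(1-\alpha_j-\beta_j)}$, in the notation of Section 6.1, and so have degree at least $\nu$. Every power of $x$ thus receives finitely many terms, and the same rearrangements are valid.
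\end{proof}

\section{Conclusion}

The substitution shows where the swaps come from. In the recipe, $u_j$ is the summation variable of the zeta-function with the new shift $-\beta_j$, and $v_j$ is that of the zeta-function with the new shift $-\alpha_j$. The direction $M_j/N_j=m_ju_j/(n_jv_j)$ records the ratio of $u_j$ to $v_j$. The sum over $h_j\neq0$, after the functional equation, supplies their greatest common divisor. When $h_j=0$ we have $u_j=v_j=1$, and no swap occurs.

Like the theorems of [CK5], these results concern the predicted main terms. They do not address the conjecture that those terms give the true asymptotic behaviour of the moments.

\end{document}
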